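\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sat}{\mathsf{sat}}
\newcommand{\vio}{\mathsf{vio}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Prob}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\hr}{\widehat{r}}
\newcommand{\cK}{\mathcal{K}}
\renewcommand{\emptyset}{\varnothing}

\title[A three-term recursion for deterministic counting]{A three-term recursion for counting hypergraph independent sets and colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

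\begin{document}

\begin{abstract}
Feng, Guo, Wang, Wang, and Yin gave a deterministic approximation scheme for the number of independent sets in $k$-uniform hypergraphs of maximum degree at most $2^{k/2}/(\sqrt{8\e}\,k^2)$. We give a short proof of this theorem from first principles. The algorithm iterates one three-term identity between conditional probabilities, and its error is bounded by one induction. The argument also proves their theorems on hypergraph colourings, and the deterministic counting local lemma of Liu, Wang, Yin, Zhang, and Zhou, without summing over or counting $2$-trees. A separate short argument handles independent sets in linear hypergraphs, up to degree $2^k/(12k^2)$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Lov\'asz local lemma \cite{EL75} says that a system of constraints has a solution if each constraint is rarely violated and interacts with few others. Its proof is a brief induction on conditional probabilities. Approximately \emph{counting} the solutions under hypotheses of this kind has required much more. Deterministic algorithms have been built from linear programs that encode couplings \cite{Moi19,GLLZ19,JPV21,WY24}, from derandomised samplers \cite{HWY23,FGWWY}, and most recently from an expansion over $2$-trees \cite{LWYZZ}.

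Hypergraph independent sets are a basic test case. For them, Feng, Guo, Wang, Wang, and Yin \cite{FGWWY} obtained a fully polynomial-time approximation scheme (FPTAS) up to a $\poly(k)$ factor from the hardness threshold, by evaluating a Markov chain backwards in time. Liu, Wang, Yin, Zhang, and Zhou \cite{LWYZZ} later reached this scale for arbitrary constraints. Both proofs enumerate witness structures of logarithmic size and weigh their number against their probability. Is there a proof that looks like that of the local lemma itself?

In this paper we give such a proof. It deletes one constraint at a time, and each estimate in it concerns a single deletion.

\subsection{Our contributions}
We reprove the main theorem of \cite{FGWWY} (Theorem~1.1 there) in a slightly stronger form. The proof consists of Sections~\ref{sec-pre} and~\ref{sec-rec} and the first paragraph of Section~\ref{sec-ind}, and it invokes no outside result. We also recover the three companion theorems in the introduction of \cite{FGWWY}.

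\subsubsection{A three-term recursion}
For disjoint sets $T$ and $C$ of constraints, let $r(T,C)$ be the probability that a uniform solution of $C$ violates every member of $T$. For each $c\in C$, the definition of conditional probability gives
\begin{equation}\label{eq-rec}
  r(T,C)=\frac{r(T,C-c)-r(T+c,C-c)}{1-r(\{c\},C-c)}.
\end{equation}
The algorithm applies \eqref{eq-rec} to a constraint $c$ at distance exactly two from $T$ in the dependency graph. When no such $c$ is left, $T$ and its neighbours are cut off from the rest of $C$, and $r(T,C)$ can be found by brute force.

To see why truncating this recursion works, let $p$ bound the violation probabilities and let $D$ bound the degrees of the dependency graph. We measure the error at $(T,C)$ in units of about $p^{\abs{T}}(1+D^{-2})^b$, where $b$ is the number of available choices of $c$. The first term on the right of \eqref{eq-rec} has one choice fewer, which saves about a $D^{-2}$ fraction of a unit. The other two terms bring in at most $D^2$ new choices but carry an extra factor of order $p$, so they cost $O(p)$ units. The saving covers the cost when $pD^2$ is small.

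\subsubsection{Counting hypergraph independent sets}
An \emph{independent set} of a hypergraph is a set of vertices that contains no hyperedge. Throughout, hypergraphs have $n$ vertices, every hyperedge has $k$ vertices, and every vertex lies in at most $\Delta$ hyperedges. Hermon, Sly, and Zhang \cite{HSZ19} showed that Glauber dynamics mixes rapidly if $\Delta$ is at most a small constant times $2^{k/2}$, while approximate counting is $\mathbf{NP}$-hard for $\Delta\ge5\cdot2^{k/2}$ \cite{BGGGS19}. Up to $\poly(k)$ factors, deterministic algorithms reached $2^{k/7}$ in \cite{JPV21}, $2^{k/5}$ in \cite{HWY23}, and $2^{k/2}$ in \cite{FGWWY}.

\begin{theorem}\label{thm-ind}
Fix integers $k,\Delta\ge2$ with $\Delta\le \frac{2^{k/2}}{2\sqrt{\e}\,k}$. Counting the independent sets of a $k$-uniform hypergraph of maximum degree at most $\Delta$ admits an FPTAS, with running time $(\Delta n/\eps)^{O(k^2\Delta)}$ for relative error $\eps$.
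\end{theorem}

This contains \cite[Theorem~1.1]{FGWWY}, which assumes $\Delta\le2^{k/2}/(\sqrt{8\e}\,k^2)$. The better range and running time already follow from \cite{LWYZZ}, so the contribution here is the proof. See Table~\ref{tab-ind}.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Reference & Upper bound on $\Delta$ & Exponent of $n/\eps$ & Method\\
\hline\hline
\cite{FGWWY} & $2^{k/2}/(\sqrt{8\e}\,k^2)$ & $O(k^4\Delta^2)$ & coupling towards the past\\
\hline
\cite{LWYZZ} & $2^{k/2}/(2\sqrt{\e}\,k)$ & $O(k^2\Delta)$ & $2$-tree expansion\\
\hline
This paper & $2^{k/2}/(2\sqrt{\e}\,k)$ & $O(k^2\Delta)$ & identity \eqref{eq-rec}\\
\hline
\end{tabular}
\medskip
\caption{Deterministic counting of independent sets near the threshold}
\label{tab-ind}
\end{table}

A hypergraph is \emph{linear} if distinct hyperedges share at most one vertex. For linear hypergraphs, \cite[Theorem~1.2]{FGWWY} allows $\Delta\le2^{k/(1+\delta)}/(100k^3)$, where $\delta>0$ and $k\ge25(1+\delta)^2/\delta^2$. This goes beyond any condition of the form $pD^2=O(1)$, and our analysis of \eqref{eq-rec} does not reach it. For this case alone we keep the backward evaluation of \cite{FGWWY} and give it a shorter analysis. The loss $\delta$ disappears, and the range matches that of the randomised algorithm of \cite{HSZ19} up to a constant factor.

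\begin{theorem}\label{thm-lin}
Fix integers $k,\Delta\ge2$ with $\Delta\le\frac{2^k}{12k^2}$. Counting the independent sets of a linear $k$-uniform hypergraph of maximum degree at most $\Delta$ admits an FPTAS.
\end{theorem}

\subsubsection{Counting hypergraph colourings}
A $q$-colouring of the vertices is \emph{proper} if every hyperedge receives at least two colours. Deterministic counting of these in the local lemma regime began with \cite{GLLZ19}. The algorithms of \cite{FGWWY} work for $\Delta$ up to roughly $q^{k/3}$, and roughly $q^{k/(2+\delta)}$ for linear hypergraphs. The recursion \eqref{eq-rec} gives the following bound, which is again a consequence of \cite{LWYZZ} as well. We check in Section~\ref{sec-col} that it contains \cite[Theorems~1.3 and~1.4]{FGWWY}.

\begin{theorem}\label{thm-col}
Fix integers $k,\Delta,q\ge2$ with $\Delta\le\frac{q^{(k-1)/2}}{2\sqrt{\e}\,k}$. Counting the proper $q$-colourings of a $k$-uniform hypergraph of maximum degree at most $\Delta$ admits an FPTAS, with running time $(\Delta n/\eps)^{O(k^2\Delta\log q)}$ for relative error $\eps$.
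\end{theorem}

\subsection{Connection and comparisons with the 2-tree expansion}
The closest work is \cite{LWYZZ}, which is also the simplest earlier route to Theorem~\ref{thm-ind} that we know. A \emph{$2$-tree} \cite{Alo91} is an independent set of the dependency graph that is connected in the square of that graph. The proof in \cite{LWYZZ} runs as follows.
\begin{enumerate}
\item Expand $r(\{c\},C)$ by inclusion--exclusion, and map each set of constraints to a canonical $2$-tree.
\item Determine the fibres of this map and sum over each fibre.
\item Telescope the normalising factor of each $2$-tree into a product of reciprocals $(1-r(\{c'\},C'))^{-1}$.
\item Bound the number of $2$-trees of each size, and deduce that large ones contribute little.
\item Bound the sensitivity of each remaining product to errors in its factors, and sum over $2$-trees.
\end{enumerate}
The extensions to asymmetric conditions by Achlioptas \cite{Ach26} and by Jain, Mizgerd, and Pham \cite{JMP26} rest on the same expansion.

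We owe to \cite{LWYZZ} the idea of branching at distance two while leaving the neighbours of violated constraints unexpanded. Indeed, substituting \eqref{eq-rec} repeatedly into its own numerator essentially reproduces their expansion. Our observation is that the expansion need never be formed. A recursion on the single-constraint quantities $r(\{c\},C)$ has unboundedly many terms, each with unboundedly many factors. Once sets $T$ are allowed as arguments, the recursion closes after one deletion, and with the weight described above it also contracts after one deletion. Steps (1)--(3) are replaced by the identity \eqref{eq-rec}, and steps (4) and (5) by the inequality $(1+\frac52y)(1-4y)\le1-\frac32y$.

Compared with \cite{FGWWY}, our proofs of Theorems~\ref{thm-ind} and~\ref{thm-col} need no Markov chain, coupling, witness graph or projection of colours.

\subsection{Other related work}
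Truncating an exact recursion for marginal probabilities is the correlation decay method of Weitz \cite{Wei06}. Its use for hypergraph independent sets in \cite{BGGGS19} pins vertices, which shrinks hyperedges, and it reaches only degrees linear in $k$. The recursion \eqref{eq-rec} never pins a variable. Adding constraints one at a time is a standard self-reduction; it is the edge decomposition of \cite{FGWWY}, and is central to \cite{WY24,LWYZZ}. Replacing a series expansion by a deletion induction has a classical precedent in Dobrushin's treatment of polymer models, whose connection to the local lemma is explained by Scott and Sokal \cite{SS05}. Finally, zero-free regions give another approach to the two problems considered here; see \cite{LWYY24} for independent sets and \cite{LY26} for colourings.

\section{Preliminaries}\label{sec-pre}

\subsection{Constraints and states}
An \emph{instance} has $n$ variables, each with a domain of size at most $q$, and $m\ge1$ constraints, each given by a truth table on at most $k$ variables. Here $q\ge2$. Probabilities refer to a uniform element of the set $\Omega$ of all assignments. Each constraint is violated with probability at most $p$.

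The \emph{dependency graph} joins two distinct constraints if they share a variable, and the integer $D\ge1$ is an upper bound on its degrees. Distances are always measured in this one graph. For a set $T$ of constraints, $N(T)$ is the set of constraints at distance exactly one from $T$. We write $\sat(C)$ for the event that all members of $C$ are satisfied, and $\vio(T)$ for the event that all members of $T$ are violated. We abbreviate $T\cup\{c\}$ to $T+c$ and $C\setminus\{c\}$ to $C-c$.

\begin{definition}
A \emph{state} is a pair $(T,C)$ of disjoint sets of constraints such that $T\ne\emptyset$ and no two members of $T$ are adjacent. Its \emph{value} and its \emph{boundary} are
\[
r(T,C):=\Prob{\vio(T)\mid\sat(C)},\qquad
\partial(T,C):=\{c\in C:\mathrm{dist}(c,T)=2\}.
\]
\end{definition}

Until the end of Section~\ref{sec-rec} we assume the condition of \cite{LWYZZ}.

\begin{condition}\label{cond}
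$4\e p(D+1)^2\le1$.
\end{condition}

The analysis uses the constants
\[
d:=D^2,\qquad y:=\frac1{4(d+1)},\qquad x:=\frac y\e,\qquad \alpha:=1+\frac1d=\frac1{1-4y}.
\]
They satisfy
\begin{equation}\label{eq-const}
x\alpha^d\le y\qquad\text{and}\qquad p\le x(1-x)^D.
\end{equation}
The first inequality is $\alpha^d\le\e$. For the second, use $D^2+1\le D(D+1)\le1/x$ to get
\[
\frac px\le\frac{D^2+1}{(D+1)^2}\le1-\frac1{D+1}\le1-Dx\le(1-x)^D.
\]

\subsection{Lov\'asz local lemma}
The next lemma is a form of the local lemma \cite{EL75,HSS11}. We include the usual proof.

\begin{lemma}\label{lem-lll}
For every set $C$ of constraints, $\Prob{\sat(C)}>0$, and every state $(T,C)$ has $r(T,C)\le x^{\abs T}$.
\end{lemma}

\begin{proof}
We use induction on $\abs C$. Adding a constraint $c\in C\setminus C'$ to a set $C'\subsetneq C$ multiplies $\Prob{\sat(C')}$ by $1-r(\{c\},C')$, which is at least $1-x$ by the induction hypothesis. Hence
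\[
\Prob{\sat(C)}\ge(1-x)^{\abs{C\setminus C'}}\,\Prob{\sat(C')}\qquad\text{for all }C'\subseteq C.
\]
Taking $C'=\emptyset$ gives positivity. Now take $C'=C\setminus N(T)$, so that $\abs{C\setminus C'}\le D\abs T$. The members of $T$ share no variable with each other or with $C'$. Therefore, by \eqref{eq-const},
\[
r(T,C)\le\frac{p^{\abs T}\,\Prob{\sat(C')}}{\Prob{\sat(C)}}\le\left(\frac p{(1-x)^D}\right)^{\abs T}\le x^{\abs T}.\qedhere
\]
\end{proof}

\section{The three-term recursion}\label{sec-rec}

In this section we prove the following general statement, which was first obtained in \cite[Theorem~1.2]{LWYZZ} (in the numbering of its first version).

\begin{theorem}\label{thm-main}
Given an instance satisfying Condition~\ref{cond} and $\eps\in(0,1)$, the number of satisfying assignments can be computed deterministically, with relative error at most $\eps$, in time $\poly(n)\cdot(2m/\eps)^{O(kD\log q)}$.
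\end{theorem}

\subsection{Deleting one constraint}

\begin{lemma}\label{lem-step}
Let $(T,C)$ be a state and let $b=\abs{\partial(T,C)}$.
\begin{enumerate}
\item If $b=0$, then $r(T,C)=r(T,C\cap N(T))$.
\item If $c\in\partial(T,C)$, then $(T,C-c)$, $(T+c,C-c)$ and $(\{c\},C-c)$ are states, and \eqref{eq-rec} holds. Their boundaries have sizes at most $b-1$, $b-1+d$ and $d$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The members of $C\setminus N(T)$ are at distance at least three from $T$, so they share no variable with $T\cup N(T)$. By independence they can be dropped from the conditioning.

(2) The three pairs are states because $c$ is not adjacent to $T$. Splitting according to whether $c$ is satisfied gives
\begin{align*}
\Prob{\vio(T)\cap\sat(C)}&=\bigl(r(T,C-c)-r(T+c,C-c)\bigr)\,\Prob{\sat(C-c)},\\
\Prob{\sat(C)}&=\bigl(1-r(\{c\},C-c)\bigr)\,\Prob{\sat(C-c)},
\end{align*}
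and the quotient is \eqref{eq-rec}. Finally, at most $D^2=d$ constraints are at distance two from $c$, and a constraint at distance two from $T+c$ is at distance two from $T$ or from $c$.
\end{proof}

\subsection{The truncated recursion}
Order the constraints as $c_1,\dots,c_m$. For a state $(T,C)$ and an integer budget $\ell\ge0$, the estimate $\hr_\ell(T,C)$ is computed by the first of the following rules that applies.
\begin{enumerate}
\item[(a)] If $\ell=0$, return $0$.
\item[(b)] If $\partial(T,C)=\emptyset$, return $r(T,C\cap N(T))$, found by listing all assignments to the variables of $T\cup N(T)$.
\item[(c)] Otherwise, let $c$ be the first member of $\partial(T,C)$ and return
\[
\frac{\hr_\ell(T,C-c)-\hr_{\ell-1}(T+c,C-c)}{1-\hr_{\ell-1}(\{c\},C-c)}.
\]
\end{enumerate}
The recursion terminates because $C$ shrinks. The next lemma bounds its error and its size.

\begin{lemma}\label{lem-key}
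Let $(T,C)$ be a state, $b=\abs{\partial(T,C)}$ and $\ell\ge0$. The computation of $\hr_\ell(T,C)$ never divides by zero, its recursion tree has at most $(2\e d)^\ell\alpha^b$ leaves, and
\[
\abs{\hr_\ell(T,C)-r(T,C)}\le(4/5)^\ell\,x^{\abs T}\alpha^b.
\]
\end{lemma}

We first deduce the theorem, and then prove the lemma in Section~\ref{sec-error}.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
With $C_i=\{c_1,\dots,c_i\}$, the number of satisfying assignments is
\[
Z=\abs\Omega\prod_{i=1}^m\bigl(1-r(\{c_i\},C_{i-1})\bigr).
\]
Output this product with $\hr_L$ in place of $r$, where $L=\lceil\log_{5/4}(m/\eps)\rceil$. Each state here has a boundary of size at most $d$. By Lemma~\ref{lem-key} and \eqref{eq-const}, each factor changes by at most $(4/5)^Ly\le\eps/(8m)$. Each factor is at least $1-x\ge1/2$, so the ratio of the output to $Z$ lies between $(1-\frac\eps{4m})^m\ge1-\eps$ and $(1+\frac\eps{4m})^m\le1+\eps$.

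Each of the $m$ recursion trees has at most $\e(2\e d)^L$ leaves, and fewer internal nodes. The quantity $\abs T+\ell$ never increases along a branch, so rule (b) involves at most $k(D+1)(L+1)$ variables. We use exact fractions. The bit length of the larger of numerator and denominator in rule (c) is at most a constant plus the sum of those lengths for the three inputs, so the arithmetic is polynomial in the total size of the leaf values. The running time is thus polynomial in $n$, $m$, $(2\e d)^L$ and $q^{k(D+1)(L+1)}$, as required.
\end{proof}

\subsection{Analysis of the truncation error}\label{sec-error}

\begin{proof}[Proof of Lemma~\ref{lem-key}]
We use induction on $\abs C$, for all $T$ and $\ell$ at once. Under rules (a) and (b) the tree is a single leaf. The error is at most $x^{\abs T}$ under (a), by Lemma~\ref{lem-lll}, and is zero under (b), by Lemma~\ref{lem-step}(1).

Under rule (c) we have $\ell,b\ge1$. Write \eqref{eq-rec} and its estimate as
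\[
r=\frac{r_1-r_2}{1-r_3},\qquad \hr=\frac{\hr_{(1)}-\hr_{(2)}}{1-\hr_{(3)}},
\]
and put $\eta_i:=\hr_{(i)}-r_i$ and $E:=(4/5)^\ell x^{\abs T}\alpha^{b-1}$. The induction hypothesis, Lemma~\ref{lem-step}(2) and $x\alpha^d\le y$ give
\[
\abs{\eta_1}\le E,\qquad \abs{\eta_2}\le\tfrac54yE,\qquad \abs{\eta_3}\le(4/5)^{\ell-1}y.
\]
By Lemma~\ref{lem-lll}, $r\le x^{\abs T}$ and $r_3\le x$. Hence $r\abs{\eta_3}\le\frac54yE$ and $\hr_{(3)}\le x+y\le\frac32y<1$. In particular, the denominator is positive. Since
\[
(1-\hr_{(3)})(\hr-r)=\eta_1-\eta_2+r\eta_3,
\]
we conclude that
\[
\abs{\hr-r}\le\frac{1+\frac52y}{1-\frac32y}\,E\le\frac E{1-4y}=\alpha E,
\]
which is the claimed error bound. By the same induction, the number of leaves is at most
\[
(2\e d)^\ell\alpha^{b-1}+2(2\e d)^{\ell-1}\alpha^{b-1+d}\le(2\e d)^\ell\alpha^{b-1}\left(1+\frac1d\right)=(2\e d)^\ell\alpha^b.\qedhere
\]
\end{proof}

\section{Hypergraph independent set}\label{sec-ind}

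\begin{proof}[Proof of Theorem~\ref{thm-ind}]
We may assume that there is a hyperedge. Take a Boolean variable for each vertex, and for each hyperedge the constraint that its variables are not all $1$. We can use $q=2$, $p=2^{-k}$ and $D=k\Delta-1$, and we have $2m\le\Delta n$. Condition~\ref{cond} reads $4\e k^2\Delta^2\le2^k$, which is the hypothesis. Apply Theorem~\ref{thm-main}.
\end{proof}

\subsection{Improved bounds for linear hypergraphs}
This subsection proves Theorem~\ref{thm-lin} and is independent of the rest of the paper. The algorithm is a version of coupling towards the past \cite{FGWWY}, phrased through the space-time percolation of \cite{HSZ19}. The tail bound follows the greedy strategy behind the $2$-block-trees of \cite{FGW22}, but takes its blocks from shortest paths.

Let $H$ be as in Theorem~\ref{thm-lin}, and identify its vertex set with $\mathbb Z/n\mathbb Z$. Let $(\omega_t)_{t\in\mathbb Z}$ be independent fair bits. At time $t$ we update an independent set as follows: remove the vertex $t\bmod n$ if it is present, and then insert it if $\omega_t=1$ and this completes no hyperedge. This heat-bath update preserves the uniform distribution. By Kolmogorov's extension theorem, there is therefore a process $(I_t)_{t\in\mathbb Z}$ following these updates in which every $I_t$ is a uniform independent set. Let $X_t$ be the indicator that $t\bmod n$ belongs to $I_t$.

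A \emph{copy} of a hyperedge $e$ is a set of $k$ consecutive elements of $\{t\in\mathbb Z:t\bmod n\in e\}$. Its elements have distinct residues. A copy is \emph{open} if $\omega_t=1$ for all its elements $t$. Since $X_t\le\omega_t$ for all $t$, the update rule says that
\begin{equation}\label{eq-update}
X_t=1\iff
\begin{array}{l}
\omega_t=1,\text{ and no open copy $f$ with $\max f=t$}\\
\text{has $X_{t'}=1$ for all $t'\in f\setminus\{t\}$.}
\end{array}
\end{equation}
Two copies are adjacent if they intersect. Each time lies in at most $k\Delta$ copies, so each copy meets at most $Q:=k^2\Delta$ copies, itself included. The \emph{cluster} $\cK$ consists of the open copies that are joined, by a path of open copies, to an open copy containing $0$.

\begin{lemma}\label{lem-tail}
There is an integer $A=A(k,\Delta)$ such that $\Prob{\abs\cK>As}\le2^{-s}$ for all integers $s\ge1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm-lin}]
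Deleting the vertex $0$ and its hyperedges multiplies the number of independent sets by $\Prob{X_0=0}\ge1/2$, and preserves the hypotheses. After $n$ such deletions, relabelling each time, the count is $1$. So it suffices to compute $\Prob{X_0=0}$ with additive error $\eps/(8n)$.

Let $s=\lceil\log_2(8n/\eps)\rceil$. Explore $\cK$ from time $0$: for each time reached, read its bit and the bits of all copies containing it. Abort once more than $As$ open copies have been found. This reads at most $(kAs+1)Q$ bits. If the search finishes, then \eqref{eq-update} determines $X_t$ for all $t\in\{0\}\cup\bigcup\cK$ in increasing order, because every open copy containing such a $t$ belongs to $\cK$. The decision tree of the search has at most $2^{(kAs+1)Q}$ leaves, which is polynomial in $n/\eps$. Summing over them gives $\Prob{X_0=0,\ \abs\cK\le As}$ exactly, and Lemma~\ref{lem-tail} bounds the error by $\eps/(8n)$.
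\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-tail}]
Choose an integer $\theta\ge1$ with $2^\theta\ge8\theta Q^2$, and let $A=\theta Q^{2\theta+1}$. For a copy $f$, let $f^+$ be the union of the copies of the same hyperedge that meet $f$, so that $\abs{f^+}=3k-2$. A \emph{strand} is a sequence of copies $g_1,\dots,g_\theta$ in which each $g_{i+1}$ meets $g_i^+$ and has at most one element in $g_1\cup\dots\cup g_i$. Its \emph{support} $g_1\cup\dots\cup g_\theta$ has between $(k-1)\theta$ and $k\theta$ elements. At most $(3Q)^\theta$ strands start at a given copy.

Every induced path $f_1,\dots,f_{2\theta}$ of copies contains a strand starting at $f_1$. Indeed, having selected $f_i$, select $f_{i+1}$ if it is a copy of a different hyperedge, and select $f_{i+2}$ otherwise. In the first case $f_{i+1}$ meets $f_i$ in exactly one element, by linearity, and misses $f_1,\dots,f_{i-1}$. In the second case $f_{i+2}$ meets $f_{i+1}\subseteq f_i^+$ and misses $f_1,\dots,f_i$.

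Suppose that $\abs\cK>As$. We find $s$ strands of open copies with disjoint supports $U_1,\dots,U_s$. Put $U_0=\{0\}$. Given $U_0,\dots,U_j$ with $j<s$, their union $U$ has at most $k\theta s$ elements. So at most $\theta Qs$ copies meet $U$, and at most $\theta Qs\cdot Q^{2\theta}=As$ copies are within distance $2\theta$ of these. Some member of $\cK$ is therefore farther away. Take a shortest path $f_0,f_1,\dots$ inside $\cK$ from the copies meeting $U$ to that member; such a path exists because $0\in U$. It is induced, it has length more than $2\theta$, and only $f_0$ meets $U$. Let $U_{j+1}$ be the support of a strand in $f_1,\dots,f_{2\theta}$ starting at $f_1$, and let its \emph{parent} be any $U_i$, $i\le j$, that $f_0$ meets.

We obtain a tree with root $U_0$ whose other $s$ nodes are labelled by strands with disjoint supports, on which all bits are $1$. There are at most $4^s$ rooted plane trees with $s$ edges. Given the label of a parent, there are at most $\theta Q$ choices for $f_0$, then $Q$ for $f_1$, and then $(3Q)^\theta$ for the strand. By hypothesis $6Q2^{-k}\le1/2$, so a union bound gives
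\begin{equation}\label{eq-union}
\Prob{\abs\cK>As}\le\left(4\theta Q^2(3Q)^\theta\,2^{-(k-1)\theta}\right)^s=\left(4\theta Q^2\,(6Q2^{-k})^\theta\right)^s\le2^{-s}.
\end{equation}
This proves the lemma.
\end{proof}

\begin{remark}
The exponent of the running time in Theorem~\ref{thm-lin} is $(k\Delta)^{O(\theta)}$, with $\theta=O(\log(k\Delta))$. Under the hypothesis of \cite[Theorem~1.2]{FGWWY} we have $6Q2^{-k}\le Q^{-\delta}/2$, so $\theta=\max\{6,\lceil2/\delta\rceil\}$ already suffices in \eqref{eq-union}. For fixed $\delta$ the exponent is then polynomial in $k$ and $\Delta$, although of higher degree than in \cite{FGWWY}.
\end{remark}

\section{Hypergraph colouring}\label{sec-col}

\begin{proof}[Proof of Theorem~\ref{thm-col}]
Again assume that there is a hyperedge. Take a variable with $q$ values for each vertex, and for each hyperedge the constraint that its variables are not all equal. We can use $p=q^{1-k}$ and $D=k\Delta-1$. Condition~\ref{cond} reads $4\e k^2\Delta^2\le q^{k-1}$, which is the hypothesis. Apply Theorem~\ref{thm-main}.
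\end{proof}

It remains to compare the ranges. Theorem~1.3 of \cite{FGWWY} assumes $k\ge20$ and $2\le\Delta\le(q/64)^{(k-5)/3}$. Their Theorem~1.4 assumes linearity, $k\ge50(1+\delta)^2/\delta^2$ and $2\le\Delta\le(q/50)^{(k-3)/(2+\delta)}$. In either case $k\ge20$, $q>50$ and $\Delta^2\le(q/50)^{k-3}$. Hence
\[
4\e k^2\Delta^2q^{1-k}\le4\e k^2\,50^{3-k}q^{-2}\le4\e k^2\,50^{1-k}\le1,
\]
and Theorem~\ref{thm-col} contains both results.

\section{Concluding remarks}

Deterministic counting under the condition $4\e p(D+1)^2\le1$ needs only the identity \eqref{eq-rec}, the usual induction for the local lemma, and a second induction of the same kind. We close with two directions that this argument leaves open.
\begin{itemize}
\item We have treated deterministic counting only. The marginal samplers of \cite{FGWWY} and the fast randomised algorithms of \cite{LWYZZ,JMP26} are separate results, which we do not reprove. It would be interesting to derive equally short samplers from \eqref{eq-rec}.
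\item The proof of Theorem~\ref{thm-lin} uses the fact that a vertex can always be removed from an independent set. We do not know whether a different choice of $c$ in \eqref{eq-rec} can exploit linearity for general constraints.
\end{itemize}

\begin{thebibliography}{BGGGS19}

\bibitem[Ach26]{Ach26}
D.~Achlioptas.
A sampling Lov\'asz local lemma.
arXiv:2609.18712, 2026.

\bibitem[Alo91]{Alo91}
N.~Alon.
A parallel algorithmic version of the local lemma.
\emph{Random Structures Algorithms}, 2(4), 1991.

\bibitem[BGGGS19]{BGGGS19}
I.~Bez\'akov\'a, A.~Galanis, L.~A. Goldberg, H.~Guo, and D.~\v{S}tefankovi\v{c}.
Approximation via correlation decay when strong spatial mixing fails.
\emph{SIAM J. Comput.}, 48(2), 2019.

\bibitem[EL75]{EL75}
P.~Erd\H{o}s and L.~Lov\'asz.
Problems and results on 3-chromatic hypergraphs and some related questions.
In \emph{Infinite and Finite Sets}, North-Holland, 1975.

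\bibitem[FGW22]{FGW22}
W.~Feng, H.~Guo, and J.~Wang.
Improved bounds for randomly colouring simple hypergraphs.
In \emph{APPROX/RANDOM}, 2022.

\bibitem[FGWWY22]{FGWWY}
W.~Feng, H.~Guo, C.~Wang, J.~Wang, and Y.~Yin.
Towards derandomising Markov chain Monte Carlo.
arXiv preprint, November 2022; \emph{FOCS}, 2023.

\bibitem[GLLZ19]{GLLZ19}
H.~Guo, C.~Liao, P.~Lu, and C.~Zhang.
Counting hypergraph colorings in the local lemma regime.
\emph{SIAM J. Comput.}, 48(4), 2019.

\bibitem[HSS11]{HSS11}
B.~Haeupler, B.~Saha, and A.~Srinivasan.
New constructive aspects of the Lov\'asz local lemma.
\emph{J. ACM}, 58(6), 2011.

\bibitem[HSZ19]{HSZ19}
J.~Hermon, A.~Sly, and Y.~Zhang.
Rapid mixing of hypergraph independent sets.
\emph{Random Structures Algorithms}, 54(4), 2019.

\bibitem[HWY23]{HWY23}
K.~He, C.~Wang, and Y.~Yin.
Deterministic counting Lov\'asz local lemma beyond linear programming.
In \emph{SODA}, 2023.

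\bibitem[JMP26]{JMP26}
V.~Jain, C.~Mizgerd, and H.~T. Pham.
A general counting and sampling Lov\'asz local lemma.
arXiv:2609.23671, 2026.

\bibitem[JPV21]{JPV21}
V.~Jain, H.~T. Pham, and T.~D. Vuong.
Towards the sampling Lov\'asz local lemma.
In \emph{FOCS}, 2021.

\bibitem[LWYY24]{LWYY24}
J.~Liu, C.~Wang, Y.~Yin, and Y.~Yu.
Phase transitions via complex extensions of Markov chains.
arXiv:2411.06857, 2024.

\bibitem[LWYZZ26]{LWYZZ}
H.~Liu, C.~Wang, Y.~Yin, Y.~Zhang, and C.~Zhou.
A counting and sampling Lov\'asz local lemma.
arXiv:2608.08616, 2026. First version titled \emph{A counting Lov\'asz local lemma}.

\bibitem[LY26]{LY26}
J.~Liu and Y.~Yu.
Zero-free regions and concentration inequalities for hypergraph colorings in the local lemma regime.
arXiv:2601.13796, 2026.

\bibitem[Moi19]{Moi19}
A.~Moitra.
Approximate counting, the Lov\'asz local lemma, and inference in graphical models.
\emph{J. ACM}, 66(2), 2019.

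\bibitem[SS05]{SS05}
A.~D. Scott and A.~D. Sokal.
The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma.
\emph{J. Stat. Phys.}, 118, 2005.

\bibitem[Wei06]{Wei06}
D.~Weitz.
Counting independent sets up to the tree threshold.
In \emph{STOC}, 2006.

\bibitem[WY24]{WY24}
C.~Wang and Y.~Yin.
A sampling Lov\'asz local lemma for large domain sizes.
In \emph{FOCS}, 2024.

\end{thebibliography}

\end{document}
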